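# A least-squares proof that weighted averages are the only admissible e-merging functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that every function merging arbitrarily dependent e-values is dominated by a weighted average of its arguments and the constant 1. His proof uses optimal transport duality and a minimax theorem. Clerico's shorter proof uses concave envelopes and the separating hyperplane theorem. We give a direct proof that needs none of these tools. If no weighted average dominates the function, we fit one by one-sided least squares. The rescaled residuals then give the joint distribution of e-variables that the function fails to merge.

## 1. The theorem

Fix $K\ge1$ and write $\mathbb R_+=[0,\infty)$. A *hypothesis* is a set of probability measures on a measurable space. An *e-variable* for it is a nonnegative random variable with expectation at most 1 under each of these measures.

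An *e-merging function* is an increasing Borel function $F:\mathbb R_+^K\to\mathbb R_+$ such that, for every hypothesis, $F(X_1,\dots,X_K)$ is an e-variable whenever $X_1,\dots,X_K$ are. It is *admissible* if the only e-merging function $G\ge F$ is $F$ itself. Inequalities between functions are pointwise. These are the definitions of Wang [9].

For $x=(x_1,\dots,x_K)\in\mathbb R_+^K$ we use the convention $x_0=1$, and put
$$
\Delta=\Big\{(\lambda_0,\dots,\lambda_K)\in\mathbb R_+^{K+1}:\sum_{k=0}^K\lambda_k=1\Big\},
\qquad
M_\lambda(x)=\sum_{k=0}^K\lambda_kx_k .
$$

**Theorem** (Wang [9, Theorem 1]). *Let $F:\mathbb R_+^K\to\mathbb R_+$.*

*(i) If $F$ is an e-merging function, then $F\le M_\lambda$ for some $\lambda\in\Delta$.*

*(ii) $F$ is an admissible e-merging function if and only if $F=M_\lambda$ for some $\lambda\in\Delta$.*

### Previous proofs

Vovk and Wang [8, Theorem 3.2] proved the symmetric case. Wang [9] proved the general case. His proof reduces to upper semicontinuous $F$, truncates the domain, and combines multi-marginal optimal transport duality with Sion's minimax theorem and a separate analysis of $K=1$.

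The simplest previous proof that I know is due to Clerico [3], who also showed that (i) holds without monotonicity. He constructs the concave envelope of $F$ and applies the separating hyperplane theorem to its hypograph.

Part (i) can also be deduced from general descriptions of the e-variables for hypotheses defined by moment constraints. See Larsson, Ramdas and Ruf [7, Theorem 3.1], which extends Clerico [2], and see also Clerico [4, Proposition 1]. The proof in [7] uses the bipolar theorem, and the proof in [4] uses separation.

### What is new

The contribution is the proof in Section 2. It establishes the whole theorem, together with Clerico's extension to non-monotone functions. It has no lemmas and invokes no separation, duality or minimax theorem. Its only analytic tools are the compactness of $\Delta$ and one derivative in one real variable.

The least-squares device is classical in other settings. Least-squares residuals are used to prove theorems of the alternative by Dax [6] and by Contesse, Hiriart-Urruty and Penot [5]. Sums of squared positive parts appear in Brown and von Neumann's treatment of matrix games [1]. Testing $F$ on finitely supported laws, and placing unused probability at the origin, occur in [3] and [9] respectively. The observation here is that the first-order conditions for least squares over $\Delta$ say exactly that the rescaled residuals define a vector of e-variables.

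## 2. The proof

Write $u_+=\max(u,0)$. The function $u\mapsto(u_+)^2$ is differentiable on $\mathbb R$, with derivative $2u_+$.

**Proof of (i).** Suppose that no $M_\lambda$ dominates $F$. Then the relatively open sets $\{\lambda\in\Delta:M_\lambda(x)<F(x)\}$, for $x\in\mathbb R_+^K$, cover $\Delta$. By compactness finitely many of them do, say those with $x\in A$. So the continuous function
$$
Q(\lambda)=\sum_{x\in A}\big(F(x)-M_\lambda(x)\big)_+^2
$$
is positive on $\Delta$. Fix a minimizer $\lambda\in\Delta$ and put
$$
r(x)=\big(F(x)-M_\lambda(x)\big)_+,\qquad c=\sum_{x\in A}r(x)M_\lambda(x).
$$

Moving $\lambda$ a fraction $t$ of the way to the $k$th vertex of $\Delta$ adds $t\,(x_k-M_\lambda(x))$ to $M_\lambda(x)$. The derivative of $Q$ at $t=0$ is therefore $2\sum_{x\in A}r(x)(M_\lambda(x)-x_k)$. By minimality it is nonnegative, that is,
$$
\sum_{x\in A}r(x)\,x_k\le c\qquad(k=0,1,\dots,K).\tag{1}
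$$

Since $Q(\lambda)>0$, the case $k=0$ gives $0<\sum_{x\in A}r(x)\le c$. So there is a random vector $X$ whose law puts mass $r(x)/c$ at each $x\in A$, with any remaining mass added at the origin. The cases $k\ge1$ of (1) say that $X_1,\dots,X_K$ are e-variables. But $F(0)\ge0$, and $F(x)>M_\lambda(x)$ whenever $r(x)>0$, so
$$
\mathbb E[F(X)]\ \ge\ \frac1c\sum_{x\in A}r(x)F(x)\ >\ \frac1c\sum_{x\in A}r(x)M_\lambda(x)\ =\ 1 .
$$
Thus $F$ is not an e-merging function. ∎

**Proof of (ii).** This is the usual deduction from (i). Each $M_\lambda$ is an e-merging function, by linearity of expectation. Hence, by (i), an admissible $F$ equals some $M_\lambda$.

Conversely, let $G\ge M_\lambda$ be an e-merging function. By (i), $M_\lambda\le G\le M_\mu$ for some $\mu\in\Delta$. Taking $x=0$ gives $\lambda_0\le\mu_0$. Letting $x\to\infty$ along the $k$th axis gives $\lambda_k\le\mu_k$ for $k\ge1$. Both vectors sum to 1, so $\lambda=\mu$ and $G=M_\lambda$. ∎

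The proof of the theorem is complete. The rest of the paper is commentary.

## 3. Remarks

**Assumptions used.** The proof of (i) uses neither monotonicity nor measurability of $F$. It shows that any $F:\mathbb R_+^K\to\mathbb R_+$ is dominated by some $M_\lambda$, provided that $\mathbb E[F(X)]\le1$ for all vectors $X$ of e-variables taking finitely many values. This includes Clerico's theorem [3, Theorem 1]. A finitely supported law can be realized on any atomless probability space, so validity for one fixed atomless probability measure also suffices.

**An example.** Take $F(x_1,x_2)=\max(x_1,x_2)$ and $A=\{(2,0),(0,2)\}$. The two values of $M_\lambda$ on $A$ always sum to 2, so the best fit makes both equal to 1. Both residuals are then 1, and $c=2$. The proof returns the familiar counterexample: $X$ is uniform on $A$, and $\mathbb E[F(X)]=2$.

**Comparison with Clerico's proof.** The proof in [3] has five steps:

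1. Define the concave envelope as a supremum over all finite mixtures, and bound it at $(1,\dots,1)$.
2. Prove that the envelope is concave.
3. Cite the separation theorem for two disjoint convex sets, here the hypograph and a vertical ray.
4. Show that the separating hyperplane is not vertical.
5. Normalize its coefficients and check that they are nonnegative with sum at most 1.

Section 2 constructs no envelope. Its weights lie in $\Delta$ from the start, so it needs nothing like steps 4 and 5.

The main saving is step 3, which is where the weights in [3] come from. The two sets there can be at distance zero. The usual proof of that form of separation already needs a nearest-point minimization, its first-order condition, an approximation of a boundary point from outside, and a compactness argument for the normal vectors. Section 2 uses one finite subcover, one minimization and one first-order condition to prove all of (i).

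**Why a citation of separation or minimax carries the main difficulty.** Part (i) is itself a theorem of that kind: it directly implies von Neumann's minimax theorem for matrix games. To see this, let $(a_{ik})$ be an $n\times K$ matrix. After adding a constant, we may assume that its entries are positive. Put
$$
v=\min_p\max_{1\le k\le K}\sum_i p_ia_{ik},
\qquad
T(x)=\max_i\min_{1\le k\le K}\frac{x_k}{a_{ik}},
$$
where $p$ ranges over probability vectors. The function $T$ is increasing and continuous.

Let $X$ be a vector of e-variables, and take expectations under any measure in the hypothesis. Let $I$ be the first index attaining the maximum in $T(X)$, and put $t_i=\mathbb E[T(X)\mathbf 1_{\{I=i\}}]$. Since $T(X)a_{Ik}\le X_k$, we have $\sum_it_ia_{ik}\le1$ for every $k$. By the definition of $v$,
$$
\mathbb E[vT(X)]=v\sum_it_i\le\max_k\sum_it_ia_{ik}\le1 .
$$
So $vT$ is an e-merging function, and (i) gives $vT\le M_\lambda$ for some $\lambda\in\Delta$.

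Evaluate this at $x=s(a_{i1},\dots,a_{iK})$, where $T(x)\ge s$. Dividing by $s$ and letting $s\to\infty$ gives $\sum_{k\ge1}a_{ik}\lambda_k\ge v$ for every $i$. The probability vector $q_k=\lambda_k+\lambda_0/K$ therefore satisfies $\min_i\sum_ka_{ik}q_k\ge v$. This is the nontrivial half of the minimax theorem.

Every proof of (i) thus has to supply an argument of this strength, either by citation or directly. Section 2 supplies it directly.
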